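# Runtime Analysis of a Genetic Algorithm on the One-Dimensional Spin Glass with Power-Law Interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper proves that exact ground states of the one-dimensional Gaussian spin glass with couplings of order $r^{-\sigma}$ can be found in polynomial time, with high probability, for every $\sigma>3/2$. The algorithm is a simple genetic algorithm (GA) with twopoint crossover that only compares energies. For $\sigma>2$ it needs $n^{3+o(1)}$ evaluations. The threshold $3/2$ is sharp for this GA: for $1<\sigma<3/2$ the required population size is $\exp(n^{3/2-\sigma+o(1)})$. With uniform instead of twopoint crossover, the required population size is exponential in $n$ for every $\sigma>1$. These results give a rigorous, asymptotic counterpart to a separation that Pelikan and Katzgraber observed on instances of up to 150 spins.

**Keywords:** Spin glass, power-law interactions, genetic algorithm, crossover, population sizing, average-case complexity.

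## 1 Introduction

Finding a ground state of an Ising spin glass is NP-hard in the worst case [1], and random instances are widely used to test optimization algorithms. In the one-dimensional model with power-law interactions [14], all pairs of spins interact, and an exponent $\sigma$ controls how fast the couplings decay. This makes the model a tunable benchmark [11].

Pelikan and Katzgraber [15] tested evolutionary algorithms on this model. For large $\sigma$, the cost of the hierarchical Bayesian optimization algorithm (hBOA) and of a GA with twopoint crossover appeared to grow polynomially. With uniform crossover, it appeared to grow faster than polynomially for all $\sigma$. Exact branch-and-cut methods have also been assessed empirically [12]. Proofs that crossover helps are available for the ferromagnet on rings [6] and trees [17], which has neither frustration nor long-range couplings. I know of no earlier proof that any algorithm solves the power-law model in polynomial time, for any finite $\sigma$. Dynamic programming does not apply directly, because the interaction graph is complete.

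This paper gives such a proof for all $\sigma>3/2$, together with lower bounds that explain the roles of $\sigma$ and of the crossover operator. For the GA of section 3, the population size needed to find a ground state with high probability is as follows.

| Crossover | Range | Population size |
|---|---|---|
| twopoint | $\sigma>2$ | at most $n^{1+o(1)}$ |
| twopoint | $\sigma>3/2$ | at most $n^{O(1)}$ |
| twopoint | $\sigma=3/2$ | at most $\exp(O(\log^3 n))$ |
| twopoint | $1<\sigma<3/2$ | $\exp(n^{3/2-\sigma+o(1)})$ |
| uniform | $\sigma>1$ | at least $\exp(\Omega(n))$ |

The main step is structural. For $\sigma>3/2$, the restriction of the ground state to an arc lies, with high probability, in a list of polynomial size determined by the couplings inside that arc.

Several ingredients have precedents. The exponent $3/2$ appears in Khanin's proof that there is no phase transition at positive temperature [13], later extended to $\sigma>1$ [4]. Lemma 2 below is a one-sided counterpart of the predicted domain-wall energy $r^{1-\sigma}$ [7]. Log-concavity of the couplings conditioned on spin configurations was recently used to prove concavity of the free energy in the variances; see [8, Lemma 6], which credits Pei. Bounding the expected size of candidate lists on random inputs follows the approach of Beier and Vöcking to the knapsack problem [2].

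Section 2 defines the model and section 3 the algorithms. Section 4 contains the theorems and their proofs. Section 5 lists open problems, and section 6 concludes.

## 2 One-Dimensional Spin Glass with Power-Law Interactions

There are $n$ sites on a ring, with spins $s_i\in\{-1,+1\}$ and energy

$$H(s)=-\sum_{i<j}J_{ij}s_is_j .$$

The couplings $J_{ij}$ are independent centered Gaussians with standard deviations $a_{ij}=r_{ij}^{-\sigma}$, where $r_{ij}=(n/\pi)\sin(\pi|i-j|/n)$. The normalization constant of [15] does not affect ground states and is omitted. If $d(i,j)$ is the number of steps between $i$ and $j$ along the ring, then

$$d(i,j)^{-\sigma}\le a_{ij}\le(\pi/2)^\sigma d(i,j)^{-\sigma}.$$

Almost surely, two configurations have equal energy only if they are equal or opposite. Let $s^*$ be the ground state with $s_1^*=+1$. An *arc* is a set of consecutive sites, and $s_A$ is the restriction of $s$ to $A$.

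## 3 Compared Algorithms

The GA has two parameters: a population size $N$ and an order $i_1,\dots,i_n$ of the sites. Write $A_l=\{i_1,\dots,i_l\}$. The initial population $P_0$ consists of $N$ copies of the all-plus string. For $l=1,\dots,n$, the population $P_l$ is built by repeating the following steps $N$ times.

1. Draw a uniformly random string $z$, called the *mate*.
2. For each $x\in P_{l-1}$, create two children. Both copy $x$ on $A_{l-1}$ and $z$ outside $A_l$. One has spin $+1$ at $i_l$, and the other has spin $-1$.
3. Among these $2N$ children, put one of lowest energy into $P_l$.

The output is a best member of $P_n$. A run uses $2nN^2$ evaluations and accesses the instance only by comparing energies.

Two variants are compared.

- **GA (twopoint)** uses the order $1,2,\dots,n$. The ring is cut in two places, and each parent supplies one arc.
- **GA (uniform)** uses a uniformly random order. The inherited positions form a uniformly random set of the given size, as in uniform crossover.

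Crossover with a random mate was studied by Jones [10], and messy GAs evaluate partial solutions against a template [9]. Evolutionary algorithms that imitate dynamic programming are treated in [5]. The GA above differs from those tested in [15], since it schedules its crossover masks and uses no local search.

Children that compete in step 3 agree outside $A_l$. This gives a property used in both lower bounds.

**(P)** The restrictions to $A_l$ of the members of $P_l$ do not depend on the couplings with both ends outside $A_l$. The output agrees on $A_l$ with one of these members.

## 4 Analysis

### 4.1 Problem Instances

Throughout, $\sigma>1$ is fixed and $n$ is sufficiently large. Probabilities refer to both the couplings and the random choices of the algorithm. The letters $C$ and $c$ denote positive constants that depend only on $\sigma$ and may change from line to line.

The proofs also use subsystems. A *chain* is a finite interval $I$ of integers with independent centered Gaussian couplings $Y_{ij}$ of standard deviations $a_{ij}\ge(2|i-j|)^{-\sigma}$. An arc is a chain, and so is the whole ring cut at any place. An arc with one site deleted is a chain after renumbering.

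### 4.2 Methodology

**Ground-state cones.** Fix a chain $I$. For a vector $y$ indexed by pairs and a set $D\subseteq I$, put

$$y(\partial D)=\sum_{i\in D,\ j\in I\setminus D}y_{ij}.$$

For a vector $f$ indexed by sites, put $f(D)=\sum_{i\in D}f_i$. For a nonempty set $U\subseteq I$ of *pinned* sites, define the convex cone

$$K_U=\{y:\ y(\partial D)\ge0\text{ for all }D\subseteq I\setminus U\}.$$

Flipping $D$ in a configuration $s$ changes the energy by $2y(\partial D)$, where $y_{ij}=Y_{ij}s_is_j$. Thus $s$ is optimal given its values on $U$ exactly when this vector lies in $K_U$. For each fixed $s$, the vector has the law of $Y$. Almost surely exactly one of the $2^{|I|-|U|}$ competing configurations is optimal, so

$$\Pr(Y\in K_U)=2^{|U|-|I|}.\tag{1}$$

For a real vector $t$ indexed by pairs, define

$$\psi_U(t)=\frac{\Pr(Y+t\in K_U)}{\Pr(Y\in K_U)},\qquad \|t\|^2=\sum_{i<j}\frac{t_{ij}^2}{a_{ij}^2}.$$

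Define also the *susceptibilities*

$$\chi^U_{ij}=a_{ij}^{-2}\,\mathbb E[Y_{ij}\mid Y\in K_U].$$

The main external tool is Prékopa's theorem [16]: if $F(y,t)$ is log-concave, then $\int F(y,t)\,dy$ is log-concave in $t$.

**Lemma 1.** *For all real vectors $t$ and $\lambda$,*

$$t\cdot\chi^U-\tfrac12\|t\|^2\le\log\psi_U(t)\le t\cdot\chi^U,\tag{2}$$

$$\log\mathbb E[e^{\lambda\cdot Y}\mid Y\in K_U]\le\lambda\cdot\mathbb E[Y\mid Y\in K_U]+\tfrac12\sum_{i<j}\lambda_{ij}^2a_{ij}^2.\tag{3}$$

*If $t(\partial D)\le t'(\partial D)$ for all $D\subseteq I\setminus U$, then $t\cdot\chi^U\le t'\cdot\chi^U$. In particular, $\chi^U\ge0$.*

*Proof.* Shifting the Gaussian density gives

$$\psi_U(t)=e^{-\|t\|^2/2}\,\mathbb E\Big[\exp\Big(\sum_{i<j}t_{ij}Y_{ij}/a_{ij}^2\Big)\,\Big|\,Y\in K_U\Big].$$

Hence $\log\psi_U$ is smooth, vanishes at $0$, and has gradient $\chi^U$ there. Jensen's inequality gives the lower bound in (2). By Prékopa's theorem, $\log\psi_U$ is concave and lies below its tangent at $0$, which gives the upper bound. Substituting $t_{ij}=\lambda_{ij}a_{ij}^2$ gives (3).

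Under the last hypothesis, $\psi_U(\varepsilon t)\le\psi_U(\varepsilon t')$ for $\varepsilon>0$. Differentiating at $\varepsilon=0$ gives the comparison. $\square$

**Susceptibilities.** The next bound is uniform over the pinned set. Its proof uses this uniformity by pinning additional sites.

**Lemma 2.** *For every chain and every pair $i\ne j$, there is a vector $t^{ij}\ge0$ such that $t^{ij}(\partial D)\ge1$ whenever $D$ contains exactly one of $i,j$, and such that for all nonempty $U$,*

$$\|t^{ij}\|\le C|i-j|^{\sigma-1},\qquad \chi^U_{ij}\le t^{ij}\cdot\chi^U\le C|i-j|^{\sigma-1}.$$

*Proof.* For an interval $Q$ of $m\ge2$ sites, let $w^Q$ equal $m^{-2}$ on pairs inside $Q$ and zero elsewhere. Write $\alpha_Q=|D\cap Q|/|Q|$. Then

$$\|w^Q\|^2\le4^\sigma m^{2\sigma-2},\qquad w^Q(\partial D)=\alpha_Q(1-\alpha_Q).$$

If $Q'\subseteq Q$ has at least $m/2$ sites, then $\alpha_{Q'}\le2\alpha_Q$ and $1-\alpha_{Q'}\le2(1-\alpha_Q)$. Consequently,

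$$|\alpha_{Q'}-\alpha_Q|\le\min(\alpha_Q,1-\alpha_Q)\le2w^Q(\partial D).$$

Start with the interval whose ends are $i$ and $j$. Repeatedly keep the $\lceil m/2\rceil$ sites nearest to $i$, until only $i$ remains. Do the same for $j$. Let $t^{ij}=2\sum_Qw^Q$, summed over the intervals with at least two sites in both sequences. Telescoping gives

$$|1_D(i)-1_D(j)|\le t^{ij}(\partial D),$$

so $\chi^U_{ij}\le t^{ij}\cdot\chi^U$ by Lemma 1. The sizes decrease geometrically and $\sigma>1$, so

$$2\sum_Q|Q|^{\sigma-1}\le C_1|i-j|^{\sigma-1}\tag{4}$$

for a constant $C_1$. This proves the norm bound.

Let $X$ be the maximum of $\chi^U_{ij}/|i-j|^{\sigma-1}$ over all pairs and all nonempty $U$. It is finite because the chain is finite. Fix an integer $M$ with $C_1M^{1-\sigma}\le1/2$.

Given $Q$ of size $m$, split it into at most $M$ consecutive pieces of size at most $\lceil m/M\rceil$. Let $V$ be the set of first sites of the pieces. Let $v$ put weight $1/m$ on the pair joining each site of $Q\setminus V$ to the first site of its piece. These pairs have length at most $m/M$.

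If $D$ avoids $V$, then $w^Q(\partial D)\le\alpha_Q\le v(\partial D)$. For $\lambda>0$, it follows that $Y+\lambda w^Q\in K_U$ implies $Y+\lambda v\in K_{U\cup V}$. By (1) and (2),

$$\begin{aligned}
\lambda\,w^Q\cdot\chi^U-\tfrac12\lambda^24^\sigma m^{2\sigma-2}
&\le\log\psi_U(\lambda w^Q)\\
&\le M\log2+\log\psi_{U\cup V}(\lambda v)\\
&\le M\log2+\lambda X(m/M)^{\sigma-1}.
\end{aligned}$$

Taking $\lambda=m^{1-\sigma}$ gives

$$w^Q\cdot\chi^U\le(4^\sigma+M+XM^{1-\sigma})\,m^{\sigma-1}.$$

Summing with (4) yields

$$t^{ij}\cdot\chi^U\le\big(C_1(4^\sigma+M)+X/2\big)|i-j|^{\sigma-1}.$$

Thus $X\le2C_1(4^\sigma+M)$, and the remaining bounds follow. $\square$

**Routing a field along a tree.** An external field will be replaced by shifts of a few couplings, using the tree underlying binary indexed sums.

Take consecutive sites numbered $0,1,2,\dots$. For $p\ge1$, let $m(p)$ be the largest power of two dividing $p$, and join $p$ to its parent $p-m(p)$. The descendants of $p$, including $p$ itself, are the existing sites in

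$$T(p)=\{p,\dots,p+m(p)-1\}.$$

Telescoping along paths to the root gives, for every field $f$ and set $D$,

$$\sum_{j}f_j\big(1_D(j)-1_D(0)\big)=\sum_{p\ge1}f(T(p))\big(1_D(p)-1_D(p-m(p))\big).\tag{5}$$

The sites with $2^k\le p<2^{k+1}$ form *shell* $k$. For such a site write $m(p)=2^{k-q(p)}$. The set $T(p)$ stays inside the shell of $p$. Each shell has at most $2^q$ sites with $q(p)=q$.

### 4.3 Results

#### 4.3.1 Twopoint crossover: upper bounds

For a sufficiently large constant $C$, define $\Lambda$ by

$$\log\Lambda=\begin{cases}
C\sqrt{\log n},&\sigma>2,\\
C\log n,&3/2<\sigma\le2,\\
C\log^3n,&\sigma=3/2,\\
Cn^{3/2-\sigma}\log^2n,&1<\sigma<3/2.
\end{cases}$$

**Theorem 1.** *GA (twopoint) returns an exact ground state with probability at least*

$$1-\frac2{n^2}-\frac{n\Lambda^2}N.$$

*For every $\sigma>3/2$, it therefore runs in polynomial time and fails with probability at most $3/n^2$ when $N=\lceil n^3\Lambda^2\rceil$. For $\sigma>2$, it succeeds with probability $1-o(1)$ using $n^{3+o(1)}$ evaluations when $N=\lceil n\Lambda^2\log n\rceil$.*

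The proof rests on the following lists. The algorithm never has to compute them.

**Lemma 3.** *For every arc $A$ with $1\le|A|<n$, there is a set $\mathcal L(A)\subseteq\{-1,+1\}^A$, determined by the couplings inside $A$, such that*

$$\Pr(s_A^*\notin\mathcal L(A))\le n^{-3},\qquad \mathbb E|\mathcal L(A)|\le\Lambda.$$

*Proof.* **The field from outside $A$.** Put $Y^*_{ij}=J_{ij}s_i^*s_j^*$. Summing over the possible values of $s^*$ shows that $Y^*$ has the law of $Y$ conditioned on the cone $K_{\{1\}}$ of the whole ring. Apply Lemma 2, cutting the ring outside a shortest path from $i$ to $j$. This gives

$$0\le\mathbb EY^*_{ij}\le Cd(i,j)^{-\sigma-1}.$$

For $i\in A$, let $h_i=\sum_{j\notin A}Y^*_{ij}$. Split $A$ into two halves, number each half inward from its end of $A$, and build the tree on each half. Let $U$ be the set of end sites, which are the roots. A site $i$ numbered $p$ is at distance at least $p+1$ from the complement of $A$. Hence

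$$\sum_{j\notin A}a_{ij}^2\le C(p+1)^{1-2\sigma},\qquad 0\le\mathbb Eh_i\le C(p+1)^{-\sigma}.\tag{6}$$

For $p$ in shell $k$, set

$$\tau_p=m(p)^{1/2}2^{k(1/2-\sigma)},\qquad Z_p=h(T(p))/\tau_p.$$

By (6), $Z_p$ is a linear form $\lambda\cdot Y^*$ with mean in $[0,C]$ and $\sum\lambda_{ij}^2a_{ij}^2\le C$. Forms from different shells involve disjoint sets of pairs. Thus (3) gives

$$\mathbb E\exp(\pm Z_{p_1}\pm\dots\pm Z_{p_r})\le e^{Cr}\tag{7}$$

for any signs and any sites from $r$ different shells.

The two halves have $\gamma\le2\log_2n$ shells in total. For each shell $S$, let $u_S^*$ be the least nonnegative integer such that $|Z_p|\le u_S^*+q(p)$ for all $p\in S$. Then

$$e^{u_S^*}\le1+e\sum_{p\in S}e^{-q(p)}\big(e^{Z_p}+e^{-Z_p}\big),\qquad \sum_{p\in S}e^{-q(p)}<4.$$

Expand the product over shells and apply (7) to each term. This gives $\mathbb E\exp(\sum_Su_S^*)\le e^{C\gamma}$. By Markov's inequality, there is an integer $L\le C\log n$ such that

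$$\Pr\Big(\sum_Su_S^*>L\Big)\le n^{-3}.$$

**The list.** Consider all vectors $u=(u_S)$ of nonnegative integers with sum at most $L$. There are at most $2^{L+\gamma}$ of them. Let $t^u$ equal $\tau_p(u_S+q(p))$ on the pair joining $p\in S$ to its parent, and zero on other pairs. Using the cone $K_U$ of the chain $A$, define

$$\mathcal L(A)=\{x:\ (J_{ij}x_ix_j)_{i,j\in A}+t^u\in K_U\text{ for some such }u\}.$$

Let $D\subseteq A\setminus U$, with boundaries now taken inside $A$. Optimality of $s^*$ gives $Y^*(\partial D)+h(D)\ge0$. Identity (5) gives $h(D)\le t^{u^*}(\partial D)$. Hence $s_A^*\in\mathcal L(A)$ whenever $\sum_Su_S^*\le L$.

**Its size.** By (1) and (2),

$$\mathbb E|\mathcal L(A)|\le\sum_u2^{|A|}\Pr(Y+t^u\in K_U)\le4\sum_u\exp(t^u\cdot\chi^U).$$

Since $\tau_p\,m(p)^{\sigma-1}=2^{-q(p)(\sigma-1/2)}$, Lemma 2 gives

$$t^u\cdot\chi^U\le C\sum_S\sum_{0\le q\le\log_2n}2^{q(3/2-\sigma)}(u_S+q)\le C(L+\gamma)G,$$

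where

$$G=\sum_{0\le q\le\log_2n}(1+q)2^{q(3/2-\sigma)}.$$

This sum is $O(1)$ for $\sigma>3/2$, $O(\log^2n)$ for $\sigma=3/2$, and $O(n^{3/2-\sigma}\log n)$ for $\sigma<3/2$. The lemma follows for $\sigma\le2$.

**The case $\sigma>2$.** By (3), the variables $Z_p$ have uniformly sub-Gaussian tails. With probability at least $1-n^{-3}$, all $|Z_p|$ are therefore at most $\bar u=C\sqrt{\log n}$. Define the list using only the vector with $u_S=\bar u$ for all $S$.

A set separating $i$ from $j$ separates some neighboring pair between them. Lemmas 1 and 2 therefore also give $\chi^U_{ij}\le C|i-j|$. With this bound,

$$t^u\cdot\chi^U\le C\sum_{k\ge0}2^{k(2-\sigma)}\sum_{q\ge0}2^{-q/2}(\bar u+q)\le C\sqrt{\log n}.\qquad\square$$

*Proof of Theorem 1.* Fix $1\le l<n$. Let $A=A_l$ and let $B$ be the complementary arc. For $y\in\{-1,+1\}^B$, let $b(y)$ minimize $H(x,y)$ over $x\in\{-1,+1\}^A$. The minimizer is almost surely unique, and $b(s_B^*)=s_A^*$. Let $\nu(x)$ be the fraction of all $y$ with $b(y)=x$.

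Call generation $l$ *good* if one of its mates satisfies $b(z_B)=s_A^*$. Suppose that $P_{l-1}$ has a member agreeing with $s^*$ on $A_{l-1}$. Then $(s_A^*,z_B)$ is one of the children of that mate, and it wins the comparison.

By induction, if generations $1,\dots,n-1$ are good, then $s^*$ is a child in generation $n$, and the output is a ground state. The probability that generation $l$ is not good is

$$\mathbb E\big(1-\nu(s_A^*)\big)^N.$$

The difficulty is that $s_B^*$ depends on the couplings between $A$ and $B$. The list for $B$ removes this dependence. Put

$$\Phi(y)=\mathbf 1\{b(y)\in\mathcal L(A)\}\,\big(1-\nu(b(y))\big)^N.$$

If $s_A^*\in\mathcal L(A)$ and $s_B^*\in\mathcal L(B)$, then

$$\big(1-\nu(s_A^*)\big)^N\le\sum_{y\in\mathcal L(B)}\Phi(y).$$

Each $\Phi(y)$ depends only on couplings with an end in $A$, so it is independent of $\mathcal L(B)$.

For $\zeta\in\{-1,+1\}^B$, multiply $J_{ij}$ by $\zeta_j$ whenever $i\in A$ and $j\in B$. This preserves the law of the couplings and leaves $\mathcal L(A)$ and $\nu$ unchanged. It replaces $b(y)$ by $b(\zeta y)$. Hence $\mathbb E\Phi(y)$ is the same for every $y$, and averaging over $y$ gives

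$$\mathbb E\Phi(y)=\mathbb E\sum_{x\in\mathcal L(A)}\nu(x)(1-\nu(x))^N\le\frac\Lambda N.$$

Generation $l$ thus fails to be good with probability at most $2n^{-3}+\Lambda^2/N$. A union bound over $l$ finishes the proof. $\square$

Exact real arithmetic is not needed, by the standard isolation argument [3]. Fix a generation and a mate, and identify opposite strings when $l=n$. The best and second-best completions of the mate differ in some product $s_is_{i+1}$ along the ring. Given all other couplings, the difference between the optimal energies for the two values of this product is $\pm2J_{i,i+1}$ plus a constant.

The gap is therefore below $\varepsilon$ with probability at most $n\varepsilon$. A union bound over the $nN$ mates shows that rounding the couplings to $O(\log(nN))$ binary places adds at most $n^{-2}$ to the failure probability.

#### 4.3.2 Twopoint crossover: the threshold is sharp

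For $\sigma<3/2$, one half of the ring exerts a field of order $n^{1/2-\sigma}$ on a typical spin in the other half. About $n^{3/2-\sigma}$ spins should be sensitive to such a field. The next theorem turns this intuition into a lower bound for any method that shortlists patterns on one half before using the couplings inside the other.

**Theorem 2.** *Let $1<\sigma<3/2$ and $A=\{1,\dots,\lfloor n/2\rfloor\}$. Let $\mathcal P$ be a set of at most $N$ patterns on $A$, determined by the couplings with an end in $A$ and by independent randomness. The probability that $\mathcal P$ contains $s_A^*$ or $-s_A^*$ is at most*

$$\sqrt N\exp(-cn^{3/2-\sigma}).$$

*By (P), the same bound holds for the success probability of GA (twopoint).*

The proof needs a refinement of (2) that accounts for nearly unstable spins.

**Lemma 4.** *In this setting, let $U$ be the two ends of the chain $A$. For every real vector $t$ and all numbers $g_i\ge0$,*

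$$\Pr\big(Y+t\in K_U,\ (Y+t)(\partial\{i\})\ge g_i\text{ for all }i\in A\setminus U\big)\le2^{2-|A|}\exp\Big(t\cdot\chi^U-c\sum_{i\in A\setminus U}g_i\Big).$$

*Proof.* For a vector $\omega$ indexed by the nonempty sets $D\subseteq A\setminus U$, put

$$\varphi(\omega)=\log\Pr\big(Y(\partial D)+\omega_D\ge0\text{ for all }D\big).$$

This function is finite, and it is concave by Prékopa's theorem. Choose $\rho$ such that $\varphi(\omega)\le\varphi(0)+\rho\cdot\omega$ for all $\omega$. For $\omega_D=t(\partial D)$, we have $\varphi(\omega)-\varphi(0)=\log\psi_U(t)$. Differentiability of $\psi_U$ then forces

$$\sum_D\rho_D\,t(\partial D)=t\cdot\chi^U.$$

It remains to show that $\rho_{\{i\}}\ge c$ for every $i\in A\setminus U$. Let $E_\varepsilon$ be the event that $-\varepsilon\le Y(\partial\{i\})<0$ while all other constraints of $K_U$ hold. Increasing only $\omega_{\{i\}}$ from $0$ to $\varepsilon$ gives

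$$\log\Big(1+\frac{\Pr(E_\varepsilon)}{\Pr(Y\in K_U)}\Big)\le\varepsilon\rho_{\{i\}}.\tag{8}$$

Let $Y'$ be the couplings in $A'=A\setminus\{i\}$. Write $f_j=Y_{ij}$ and $F=f(A')=Y(\partial\{i\})$. Build trees on the two sides of $i$, rooted at $i-1$ and $i+1$. Define $\theta\ge0$ by putting weight $|f(T(p))|$ on each tree edge and weight $|\sum_{j<i}f_j|$ on the pair $\{i-1,i+1\}$. The vector $\theta$ does not involve $f_{i+1}$. By (5),

$$|f(D)|\le|F|+\theta(\partial D)\qquad(D\subseteq A').$$

The constraints for $D$ and $D\cup\{i\}$ have left-hand sides $Y'(\partial D)+f(D)$ and $Y'(\partial D)+F-f(D)$. Thus $E_\varepsilon$ holds if $-\varepsilon\le F<0$ and

$$Y'(\partial D)\ge\theta(\partial D)+2\varepsilon\quad\text{for all nonempty }D\subseteq A'\setminus U.\tag{9}$$

Let $\beta=\sum_e\theta_e|e|^{\sigma-1}$, where $|e|$ is the length of the pair $e$ in the chain $A'$. For $p$ in shell $k$, we have $\mathbb E|f(T(p))|\le Cm(p)^{1/2}2^{-k\sigma}$. Therefore

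$$\mathbb E\beta\le C+C\sum_{k\ge0}2^{-k/2}\sum_{q=0}^k2^{q(3/2-\sigma)}\le C+C\sum_{k\ge0}2^{k(1-\sigma)}\le C.$$

Also $\mathbb E|F-f_{i+1}|\le C$. With probability at least $1/2$, both $\beta$ and $|F-f_{i+1}|$ are at most a constant. Condition on values of $(f_j)_{j\ne i+1}$ for which this holds.

Using Lemma 2 in $A'$, set $\tilde\theta=\sum_e\theta_et^e$. Then $\tilde\theta(\partial D)\ge\theta(\partial D)$, and both $\|\tilde\theta\|$ and $\tilde\theta\cdot\chi^U$ are at most $C$. Apply the lower bound in (2) to $-\tilde\theta$. It shows that (9) with $\varepsilon=0$ has probability at least $c\,2^{2-|A'|}$. Equality in (9) has probability zero, so its probability converges to the value at $\varepsilon=0$ as $\varepsilon\downarrow0$.

Independently, $f_{i+1}$ places $F$ in $[-\varepsilon,0)$ with probability at least $c\varepsilon$. Fatou's lemma now gives

$$\liminf_{\varepsilon\downarrow0}\frac{\Pr(E_\varepsilon)}{\varepsilon\Pr(Y\in K_U)}\ge c.$$

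By (8), $\rho_{\{i\}}\ge c$. $\square$

*Proof of Theorem 2.* Let $B$ be the complement of $A$. Condition on the couplings with an end in $A$, and let $\kappa(x)$ be the conditional expected number of $y$ for which $(x,y)$ is a ground state. By the Cauchy–Schwarz inequality, the probability in the theorem is at most

$$\sqrt N\,\Big(\mathbb E\sum_x\kappa(x)^2\Big)^{1/2}.$$

Take two copies of the instance that share the couplings with an end in $A$ and have independent couplings inside $B$. Then $\mathbb E\sum_x\kappa(x)^2$ is the sum, over triples $(x,y,y')$, of the probability that $(x,y)$ is a ground state of the first copy and $(x,y')$ is one of the second.

Fix a triple. Put $Y_{ij}=J_{ij}x_ix_j$ inside $A$, and $Y_{ij}=J_{ij}x_iy_j$ for $i\in A$, $j\in B$. Let $B_+$ and $B_-$ be the sets where $y$ and $y'$ agree and disagree, respectively. Define

$$f_i=\sum_{j\in B_+}Y_{ij},\qquad g_i=\sum_{j\in B_-}Y_{ij},\qquad \eta_j=\sum_{i\in A}Y_{ij}.$$

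The fields on $A$ in the two copies are $f+g$ and $f-g$. Optimality in both implies, with boundaries taken inside $A$,

$$Y(\partial D)+f(D)\ge0\quad(D\subseteq A),\qquad Y(\partial\{i\})+f_i\ge|g_i|\quad(i\in A).$$

The fields on $B$ in the two copies are $\eta_j$ and $y_jy_j'\eta_j$.

Pin the ends of each arc. For sets avoiding the ends, a field at a site acts exactly like a shift of the coupling between that site and the nearer end. Let $\chi_i$ be the susceptibility of this pair in its own arc, with $\chi_i=0$ at the ends. By Lemma 2, $\chi_i\le Cp^{\sigma-1}$ at distance $p$ from the nearer end.

Condition on the couplings between $A$ and $B$. The couplings inside $A$ and inside the two copies of $B$ remain independent. Lemma 4 for $A$ and (2) for each copy of $B$ bound the conditional probability by

$$2^{6-|A|-2|B|}\exp\Big(\sum_{i\in A,\ j\in B_+}(\chi_i+2\chi_j)Y_{ij}\Big)\exp\Big(-c\sum_{i\in A\setminus U}|g_i|\Big).$$

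The two exponentials are independent. By the first estimate in (6), applied to both arcs, the Gaussian variable in the first exponent has variance at most

$$C\sum_{p=1}^np^{2\sigma-2}p^{1-2\sigma}\le C\log n.$$

The first exponential therefore has expectation at most $n^C$.

If $|B_-|\ge n/8$, the $g_i$ are independent Gaussians with standard deviations at least $cn^{1/2-\sigma}$. The second exponential then has expectation at most

$$(1-cn^{1/2-\sigma})^{|A|-2}\le\exp(-cn^{3/2-\sigma}).$$

The triples with $|B_-|<n/8$ form a fraction at most $e^{-cn}$ of all $2^{|A|+2|B|}$ triples. Summing gives

$$\mathbb E\sum_x\kappa(x)^2\le64\,n^C\big(e^{-cn^{3/2-\sigma}}+e^{-cn}\big),$$

which proves the theorem for large $n$. $\square$

#### 4.3.3 Uniform crossover

**Theorem 3.** *For every $\sigma>1$, GA (uniform) returns a ground state with probability at most $Ne^{-cn}$.*

*Proof.* Generate the random order by giving the sites independent uniform times in $[0,1]$. Let $A$ be the set of sites with time at most $1/2$. Then $A=A_l$ for an index $l$ independent of the couplings.

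Choose $\lfloor n/4\rfloor$ disjoint groups of four consecutive sites. Each group contains three nearest-neighbor pairs, called its *inner bonds*. Let its *load* be the sum of $|J_{ij}|$ over all other pairs with an end in the group. The loads are jointly independent of all inner bonds.

Since $\sigma>1$, the total load has expectation at most $Cn$. It is a $C\sqrt n$-Lipschitz function of the underlying standard Gaussians. By Gaussian concentration, except with probability $e^{-cn}$, at least half of the groups have load at most a constant $C_2$.

Call such a group *active* if all three inner bonds exceed $C_2$ in absolute value, its two outer sites lie in $A$, and its two middle sites do not. Given the loads, these events are independent across groups and have probability at least $c$. Hence there are at least $cn$ active groups, except with probability $e^{-cn}$.

Number the sites of an active group $1,2,3,4$. Each of the sets $\{1\}$, $\{1,2\}$ and $\{4\}$ cuts exactly one inner bond, and that bond outweighs all other cut couplings together. A ground state must therefore satisfy all three inner bonds, so

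$$s_1^*s_4^*=\operatorname{sign}(J_{12}J_{23}J_{34}).$$

Condition on everything except the signs of the middle bonds $J_{23}$ of the active groups. These signs are independent and uniform. By (P), they do not affect the restrictions of $P_l$ to $A$. Each of these $N$ patterns satisfies all the displayed identities with probability at most $2^{-cn}$. A union bound and (P) finish the proof. $\square$

## 5 Future Work

The main open question is whether some algorithm finds exact ground states in polynomial time for $1<\sigma\le3/2$. Theorem 2 does not exclude this. For $\sigma<3/2$, it shows that such an algorithm cannot commit to a short list on one half of the ring without using the couplings inside the other half. Repeated sweeps, with mates taken from the previous sweep, are a natural candidate. At $\sigma=3/2$, one of the values tested in [15], Theorem 1 gives only a quasi-polynomial bound.

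For $3/2<\sigma\le2$, the degree of the polynomial has not been optimized, and the bound obtained here is large. The range $\sigma\le1$ is not covered. Finally, the theorems concern the GA of section 3. Proving comparable bounds for hBOA, or for a GA with restricted tournament selection and hill climbing, remains open.

## 6 Summary and Conclusions

Exact ground states of the power-law spin glass can be found in polynomial time, with high probability, for every $\sigma>3/2$. Twopoint crossover with random mates and selection by energy is enough, and for $\sigma>2$ the cost is $n^{3+o(1)}$ evaluations.

The reason is that an arc has only polynomially many plausible ground-state patterns, although each of its spins interacts with every spin outside it. For $1<\sigma<3/2$, this number is $\exp(n^{3/2-\sigma+o(1)})$ on half of the ring. For a random half of the sites it is exponential whenever $\sigma>1$. The advantage of crossover that respects the ring, observed experimentally in [15], is thus a polynomial-versus-exponential separation for the GA studied here.
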